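\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tP}{\mathtt{P}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\es}{\mathbf{es}}
\newcommand{\ei}{\mathbf{ei}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}

\title[The maximum of branching random walk in an arbitrary environment]
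{Tightness of the maximum of branching random walk in an arbitrary
environment and its limit law in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider branching random walk on $\Z^d$, $d\ge1$, with arbitrary
site-dependent branching rates. We prove that its maximum is tight around
the median if and only if the rates are bounded and the number of particles
at the origin tends to infinity in probability. If $d\le2$, or if the rates
are stationary and ergodic, this just means that they are bounded and not
all zero. For rates bounded away from zero and infinity we obtain uniform
exponential tails, and this order is optimal. These results extend a theorem
of \v{C}ern\'y and Dalessi on i.i.d.\ environments on $\Z$. For $d=1$ we
also show that tightness always comes with a limit theorem: the centered
passage times converge to a randomly shifted Gumbel law, and the same law
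governs the distribution of the maximum.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two goals. The first is to decide exactly when the maximum of
a branching random walk with site-dependent branching rates is tight around
its median. \v{C}ern\'y and Dalessi \cite{CD26} proved tightness on $\Z$ for
almost every realization of an i.i.d.\ environment that is bounded away from
zero and infinity. We give a necessary and sufficient condition, valid for
every environment and in every dimension.

The second goal is to describe the fluctuations in dimension one. We show
that the Gumbel limit with a random shift, which is classical for constant
rates, persists in every bounded environment that does not vanish
identically.

Both results rest on an inequality between solutions of the F-KPP equation,
which says that extra time $u$ cannot make up for moving the target a
distance $C(1+u)$ further away. Inequalities of this kind are at the center
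of \cite{CDO25,CD26}. There they are derived from tilted measures and from
the monotonicity of the number of zero-crossings, and both tools are
one-dimensional. We use an expansion over lattice paths and the maximum
principle instead.

The paper is organized as follows. Section~\ref{sec:tight} introduces the
model and states the tightness results, and Section~\ref{sec:limit} states
the limit theorem. In Section~\ref{sec:kpp} we deduce the tightness results
from three lemmas. These are proved in Section~\ref{sec:lemmas}, after the
preparations of Section~\ref{sec:paths}. Section~\ref{sec:prooflimit}
contains the proof of the limit theorem.

\section{Tightness of the maximum in an arbitrary environment}
\label{sec:tight}

Let $d\ge1$. An \emph{environment} is any function $\xi:\Z^d\to[0,\infty)$,
and we put $\ei=\inf\xi$ and $\es=\sup\xi$. Under $\tP_x$, the process starts
with one particle at $x$. Particles move as independent continuous-time
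simple random walks with total jump rate one, and a particle at $z$ splits
into two at rate $\xi(z)$. We write $\cN(t)$ for the set of particles alive
at time $t$, $X_t^\nu$ for the position of $\nu\in\cN(t)$, $N(t,z)$ for the
number of particles at $z$, and $(\cF_t)$ for the natural filtration. The
process is built generation by generation, and for unbounded $\xi$ we allow
$\cN(t)$ to be infinite. Following the first child at each branching gives
the \emph{tagged descendant} of a particle. It performs a simple random walk.

We measure displacement by a function
\[
  f(x)=\max_{a\in\Theta}a\cdot x,
\]
where $\Theta$ is a non-empty compact subset of
$\{a\in\R^d:0<|a|_\infty\le1\}$. Up to a constant factor, this covers all
non-zero linear functionals and all norms. The maximum and its median are
\[
  M(t)=\sup_{\nu\in\cN(t)}f(X^\nu_t),\qquad
  m(t)=\sup\{y\in\R:\tP_0(M(t)\ge y)\ge\tfrac12\}.
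\]
For $d=1$ and $f(x)=x$, $M(t)$ is the position of the rightmost particle.
Tightness of $M(t)-m(t)$ is understood to include $m(t)<\infty$.

\begin{theorem}\label{thm:tight}
For every $d\ge1$, every $f$ and every environment $\xi$, the following are
equivalent.
\begin{enumerate}
\item The family $(M(t)-m(t))_{t\ge0}$ is tight under $\tP_0$.
\item $\es<\infty$, and $N(t,0)\to\infty$ in $\tP_0$-probability as
  $t\to\infty$.
\end{enumerate}
\end{theorem}

The growth condition in (b) cannot be omitted. For instance, it fails by
transience if $d\ge3$ and $\xi$ has finite support. In most cases of
interest, however, it holds as soon as there is any branching.

\begin{corollary}\label{cor:tight}
\leavevmode
\begin{enumerate}
\item If $d\le2$ or $\ei>0$, then $(M(t)-m(t))_{t\ge0}$ is tight if and only
  if $0<\es<\infty$.
\item Let $d\ge1$ and let $\xi$ be a stationary ergodic random field. If
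  $0<\esssup\xi(0)<\infty$, then $(M(t)-m(t))_{t\ge0}$ is tight under
  $\tP_0$ for almost every $\xi$. Otherwise, it is not tight for almost
  every $\xi$.
\end{enumerate}
\end{corollary}

Under ellipticity we determine the order of both tails.

\begin{theorem}\label{thm:tails}
Let $0<\ei\le\es<\infty$. There are $c,C\in(0,\infty)$, depending only on
$d,f,\ei,\es$, such that
\begin{equation}\label{eq:tailup}
  \tP_0(|M(t)-m(t)|\ge k)\le Ce^{-ck}\qquad\text{for all }t,k\ge0,
\end{equation}
and, for all integers $1\le k\le ct$,
\begin{equation}\label{eq:taillow}
  \tP_0(M(t)\ge m(t)+k)\ge e^{-Ck},\qquad
  \tP_0(M(t)\le m(t)-k)\ge e^{-Ck}.
\end{equation}
\end{theorem}

In particular, the variance of $M(t)$ is bounded in $t$, and one may center
at the mean. Since the constants are uniform, \eqref{eq:tailup} can also be
averaged over any law of $\xi$ on $[\ei,\es]^{\Z^d}$.

For elliptic i.i.d.\ environments on $\Z$, the tightness problem was posed in
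\cite{CD20}. Kriechbaum proved tightness along subsequences \cite{Kri21},
and then annealed tightness under a condition on the speed \cite{Kri24}.
Under a similar condition, quenched tightness for branching Brownian motion
in a mixing environment on $\R$ was proved in \cite{CDO25}. The strongest
earlier result that we know of is \cite[Theorem~2.1]{CD26}. It is the special
case of Corollary~\ref{cor:tight} where $d=1$, $f(x)=x$, and $\xi$ is i.i.d.\
with $0<\ei<\es<\infty$, and it gives no tail bounds.

In higher dimensions, a shape theorem for a related discrete-time model is
due to Comets and Popov \cite{CP07}. Whether tightness holds on $\Z^d$ is
question~(ii) in \cite[Section~1.1]{Kri24}. Our results answer it
affirmatively, with the quenched median as the centering. Unlike
\cite{Kri24}, we do not obtain a formula for the centering.

\section{The limit law in dimension one}
\label{sec:limit}

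Let now $d=1$ and $f(x)=x$. For $y\in\N=\{1,2,\dots\}$, let
$H_y=\inf\{t\ge0:M(t)\ge y\}$ be the passage time, and set
\[
  t_y=\inf\{t:\tP_0(M(t)\ge y)=\tfrac12\},\qquad
  \bar t_y=\inf\{t:\tP_0(H_y\le t)=\tfrac12\}.
\]

\begin{theorem}\label{thm:limit}
Let $\xi$ be any environment on $\Z$ with $0<\es<\infty$. There are a
constant $\theta\in(0,\infty)$ and a random variable $Z$ with values in
$(0,\infty)$, both depending on $\xi$, such that for every $s\in\R$,
$\tP_0$-a.s.,
\begin{equation}\label{eq:LS}
\begin{split}
  \lim_{r\to\infty}\lim_{y\to\infty}\tP_0(M(t_y+s)<y\mid\cF_r)
  &=\lim_{r\to\infty}\lim_{y\to\infty}\tP_0(H_y>\bar t_y+s\mid\cF_r)\\
  &=\exp(-Ze^{\theta s}).
\end{split}
\end{equation}
Moreover, with $F(s)=1-\tE_0[\exp(-Ze^{\theta s})]$,
\begin{equation}\label{eq:unif}
  \lim_{y\to\infty}\,\sup_{t\ge0}
  \Big(\big|\tP_0(M(t)\ge y)-F(t-t_y)\big|
  +\big|\tP_0(H_y\le t)-F(t-\bar t_y)\big|\Big)=0.
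\end{equation}
\end{theorem}

Thus $H_y-\bar t_y$ converges in law to $-(\mathsf G+\log Z)/\theta$, where
$\mathsf G$ is a standard Gumbel variable independent of $Z$. Also, for large
$t$, the law of $M(t)$ is determined by $F$ and the sequence $(t_y)$.
Question~(i) in \cite[Section~1.1]{Kri24} asks about convergence in law of
the passage times and of the maximum. Theorem~\ref{thm:limit} and the next
remark settle its quenched version with median centering.

\begin{remark}
The variables $M(t)-m(t)$ themselves do not converge in law, for lattice
reasons. The integer-valued function $m$ tends to infinity, so it has
arbitrarily late discontinuities, while the law of $M(t)$ is continuous in
total variation. A limit law $\mu$ would therefore satisfy
$\inf_{j\ne0}\|\mu-\mu(\cdot+j)\|_{\mathrm{TV}}=0$, which is impossible for a
probability measure on $\Z$.
\end{remark}

For constant rates, limit theorems of this form are due to Bramson
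\cite{Bra83} and Lalley and Sellke \cite{LS87} for branching Brownian motion,
and to A\"{\i}d\'ekon \cite{Aid13} for branching random walk. Integrable
perturbations of a constant rate are treated in \cite{LS88,LS89}, and
periodic rates in \cite{LTZ22}. The first step of our proof shows that
solutions with Heaviside data converge to a steepest entire solution. This
idea goes back to \cite{KPP37}. It was developed for heterogeneous equations
on $\R$ by Ducrot, Giletti and Matano \cite{DGM14} and by Nadin \cite{Nad15},
whose critical travelling wave is the continuous counterpart of our limit.
What we add is the identification of the limit as a Gumbel mixture, with no
structural assumption on $\xi$. We do not compute $\theta$, and we leave open
the existence of a limit law for $d\ge2$.

\section{Branching random walk and the F-KPP equation}
\label{sec:kpp}

We first collect standard facts and state three lemmas. We then show how they
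imply the results of Section~\ref{sec:tight}.

\subsection{The F-KPP equation}

Let $X$ be the simple random walk, with law $P_x$ and generator
$Lg(x)=\frac1{2d}\sum_{z\sim x}(g(z)-g(x))$, and let $J_t$ be its number of
jumps up to time $t$. The function $f$ changes by at most one along an edge.
Put $\alpha=\min_{a\in\Theta}|a|_\infty>0$. For every $x$ there is
$a\in\Theta$ with
\begin{equation}\label{eq:convex}
  f(x+z)\ge f(x)+a\cdot z\qquad\text{for all }z,
\end{equation}
so $k$ steps from $x$ in a suitable coordinate direction increase $f$ by at
least $\alpha k$. The walk makes exactly these jumps by time $t$ with
probability $e^{-t}(t/2d)^k/k!\ge e^{-t}(2dk/t)^{-k}$. Taking
$k=\lceil\beta t/\alpha\rceil$, we find for each $\beta\ge1$ a constant
$\kappa_\beta=\kappa_\beta(d,f)$ such that
\begin{equation}\label{eq:lower}
  P_x\big(f(X_t)\ge f(x)+\beta t\big)\ge e^{-\kappa_\beta t},
  \qquad t\ge1,\ x\in\Z^d.
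\end{equation}

In the rest of this subsection, $\es<\infty$. For $g:\Z^d\to[0,1]$, let
\[
  S_tg(x)=1-\tE_x\Big[\prod_{\nu\in\cN(t)}\big(1-g(X_t^\nu)\big)\Big].
\]
By the usual decomposition at the first event (see
\cite[Proposition~7.1]{CD20} for $d=1$), $w(t,x)=S_tg(x)$ is the unique
$[0,1]$-valued solution of
\begin{equation}\label{eq:kpp}
  \partial_tw=Lw+\xi w(1-w)
\end{equation}
with $w(0,\cdot)=g$. The semigroup $(S_t)$ preserves order and is continuous
under pointwise convergence. For $t>0$, we have $S_tg>0$ everywhere unless
$g\equiv0$, and $S_tg<1$ everywhere unless $g\equiv1$. We are mainly
interested in the solutions
\[
  w^y(t,x)=\tP_x(M(t)\ge y)=S_t\one_{\{f\ge y\}}(x),\qquad y\in\R.
\]

The difference $W=w-w'$ of two solutions satisfies $\partial_tW=LW+bW$, with
the bounded coefficient $b=\xi(1-w-w')$. For a bounded solution of such a
linear equation and a stopping time $\tau\le t$, the Feynman--Kac formula
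reads
\begin{equation}\label{eq:FK}
  W(t,x)=E_x\Big[e^{\int_0^\tau b(t-r,X_r)\,dr}\,W(t-\tau,X_\tau)\Big].
\end{equation}
It requires the equation only at the points $(t-r,X_r)$ with $r<\tau$.

We fix the constants
\[
  \rho=\es+2,\qquad v_1=\es+3,\qquad v=6v_1.
\]
Since $E_x[e^{J_t}]\le e^{2t}$,
\begin{equation}\label{eq:jumps}
  E_x\Big[e^{\int_0^t\xi(X_r)\,dr};J_t\ge k\Big]\le e^{\rho t-k},
  \qquad k\in\R.
\end{equation}
By the many-to-one formula, the expected number of particles in $\{f\ge y\}$
at time $t$ is $q^y(t,x)=E_x[e^{\int_0^t\xi(X_r)dr};f(X_t)\ge y]$. Hence
\begin{equation}\label{eq:upper}
  P_x(f(X_t)\ge y)\le w^y(t,x)\le q^y(t,x)\le e^{\rho t-y+f(x)}.
\end{equation}

Finally, let
$\Phi(u,\eps)=S_u(\eps\one_{\{0\}})(0)=1-\tE_0[(1-\eps)^{N(u,0)}]$. This is
non-decreasing in $\eps$, and every solution of \eqref{eq:kpp} satisfies
\begin{equation}\label{eq:Phi}
  w(t+u,0)\ge\Phi\big(u,w(t,0)\big).
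\end{equation}
Moreover, $N(u,0)\to\infty$ in probability if and only if $\Phi(u,\eps)\to1$
for all $\eps\in(0,1)$.

The following lemma is the main step. It is a uniform, multidimensional
version of the comparisons in \cite[Lemma~6.1]{CDO25} and
\cite[Section~4]{CD26}.

\begin{lemma}\label{lem:key}
Let $\es<\infty$. There is $C_0=C_0(d,f,\es)$ such that
\[
  w^{y+\Delta}(t+u,x)\le w^y(t,x)
\]
whenever $t\ge1$, $y-f(x)\le vt$, $u\ge0$ and $\Delta\ge C_0(1+u)$.
\end{lemma}

The other two lemmas are of a standard type and concern growth at the origin.
Let $\Lambda$ be the top of the spectrum of $L+\xi$ on $\ell^2(\Z^d)$.

\begin{lemma}\label{lem:h}
Let $\es<\infty$ and $\Lambda>0$. Then \eqref{eq:kpp} has a smallest
stationary solution $h:\Z^d\to(0,1]$. It depends measurably on $\xi$, and
$\liminf_{u\to\infty}\Phi(u,\eps)\ge h(0)$ for all $\eps\in(0,1)$.
\end{lemma}

\begin{lemma}\label{lem:growth}
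Let $0<\ei\le\es<\infty$. There are $c_1,C_1>0$, depending only on $d$ and
$\ei$, such that $\Phi(u,e^{-c_1u})\ge1-C_1e^{-c_1u}$ for all $u\ge0$.
\end{lemma}

\subsection{Proofs of the tightness results assuming
Lemmas~\ref{lem:key}--\ref{lem:growth}}

The sufficiency of (b) follows the scheme of \cite{CDO25,CD26}. The use of
\eqref{eq:Phi} in it is in the spirit of Dekking and Host \cite{DH91}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}, (b)$\Rightarrow$(a)]
Fix $\eps\in(0,1/2)$. Choose $u$ with $\Phi(u,\eps)\ge1-\eps$, and put
$\Delta=C_0(1+u)$ and $t_0=1\vee\log(1/\eps)$. For $t\ge t_0$, let
$y_t=\sup\{y:w^y(t,0)\ge\eps\}$. Then $w^{y_t}(t,0)\ge\eps$ and
$\tP_0(M(t)>y_t)\le\eps$. By \eqref{eq:upper},
$y_t\le\rho t+\log(1/\eps)\le vt$. Lemma~\ref{lem:key} and \eqref{eq:Phi}
therefore give
\[
  w^{y_t-\Delta}(t,0)\ge w^{y_t}(t+u,0)\ge\Phi(u,\eps)\ge1-\eps.
\]
Hence $m(t)\in[y_t-\Delta,y_t]$ and $\tP_0(|M(t)-m(t)|>\Delta)\le2\eps$. For
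$t\le t_0$ and $k\ge0$, \eqref{eq:upper} and the tagged descendant give
\begin{equation}\label{eq:small}
  \tP_0(|M(t)|\ge k)\le e^{\rho t_0-k}+P_0(J_{t_0}\ge k)\le2e^{\rho t_0-k},
\end{equation}
which takes care of the remaining times.
\end{proof}

For the converse, we show that tightness forces the median to grow linearly.

\begin{claim}\label{claim:speed}
Let $\xi$ be any environment, and suppose that $K\ge0$ satisfies
\[
  \tP_0(|M(t)-m(t)|>K)<\tfrac18e^{-1-\xi(0)}\qquad\text{for all }t\ge0.
\]
Then there is $u_0=u_0(d,f,K)\in\N$ such that $m(t+1)\le m(t)+K$ and
$m(t+u_0)\ge m(t)+1$ for all $t\ge0$.
\end{claim}

\begin{proof}
Considering the event that the initial particle neither jumps nor branches
before time $u$, we get
\begin{equation}\label{eq:wait}
  \tP_0(M(t+u)\le m(t))\ge\tfrac12e^{-(1+\xi(0))u}.
\end{equation}
With $u=1$, this is incompatible with $m(t+1)>m(t)+K$.

For $a\in\Theta$, the variable $a\cdot X_u$ is symmetric under $P_0$. The
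coordinates of $X$ are independent and $|a|_\infty\ge\alpha$, so
$P_0(|a\cdot X_u|\le K+2)\to0$ uniformly in $a$. Choose $u_0$ with
$P_0(a\cdot X_{u_0}>K+2)\ge1/4$ for all $a\in\Theta$. With probability at
least $1/2$, some particle has $f>m(t)-1$ at time $t$. Applying
\eqref{eq:convex} to its tagged descendant yields
$\tP_0(M(t+u_0)>m(t)+K+1)\ge1/8$. This is incompatible with
$m(t+u_0)<m(t)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}, (a)$\Rightarrow$(b)]
By Claim~\ref{claim:speed} and $m(0)=0$, there are $K$ and $u_0$ with
$m(n)\le Kn$ and $m(nu_0)\ge n$ for all $n\in\N$.

\emph{Step 1: $\xi$ is bounded.} Let $\beta=2K+3$ and suppose that
$\xi(z)>\kappa_\beta+2$ for some $z$. With positive probability there is a
particle at $z$ at time $1$. Its descendants that have not left $z$ form a
linear birth-and-death process with growth rate $\xi(z)-1>\kappa_\beta+1$.
So there is $p>0$ with $\tP_0(N(n,z)\ge e^{(\kappa_\beta+1)n})\ge p$ for all
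large $n$. Applying \eqref{eq:lower} to the tagged descendants of these
particles, we get for large $n$
\[
  \tP_0\big(M(2n)\ge(2K+2)n\big)\ge p\big(1-\exp(-e^n)\big).
\]
Since $m(2n)\le2Kn$, this contradicts tightness.

\emph{Step 2: growth at the origin.} Let $h$ be as in Lemma~\ref{lem:h} if
$\Lambda>0$, and let $h=0$ otherwise. It suffices to show that $h(0)=1$. The
operator $A=L+\xi(1-h)$ is non-positive on $\ell^2$. This is clear if
$\Lambda\le0$. Otherwise $Ah=0$ and $h>0$, so that for finitely supported $g$
\[
  \langle g,Ag\rangle=-\frac1{2d}\sum_{\text{edges }\{x,z\}}h(x)h(z)
  \Big(\frac{g(x)}{h(x)}-\frac{g(z)}{h(z)}\Big)^2\le0.
\]
We bound the kernel of $e^{tA}$ by Davies' method \cite{Dav87}. Let $\eta>0$
and $\sigma\in\{-\eta,\eta\}^d$. The operator with kernel
$A(x,z)e^{\sigma\cdot(z-x)}$ has symmetric part
$A+(\cosh\eta-1)(L+I)\le\cosh\eta-1$. Its semigroup has kernel
$e^{tA}(x,z)e^{\sigma\cdot(z-x)}$ and norm at most $e^{t(\cosh\eta-1)}$.
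Choosing the signs in $\sigma$ suitably gives
\[
  e^{tA}(0,z)\le\exp\big(t(\cosh\eta-1)-\eta|z|_1\big).
\]
Now let $w(t,\cdot)=S_t(h\vee\one_{\{f\ge y\}})$, so that $w\ge w^y$. We
apply \eqref{eq:FK} to $w-h$, whose initial value lies between $0$ and
$\one_{\{f\ge y\}}$, and for which $b\le\xi(1-h)$. As $f(z)\le|z|_1$, we
obtain
\[
  w^y(t,0)\le h(0)+e^{t(\cosh\eta-1)}\sum_{|z|_1\ge y}e^{-\eta|z|_1}.
\]
Take $t=nu_0$ and $y=n/2$. If $\eta$ is small enough, the last term tends to
zero as $n\to\infty$. The left-hand side tends to one by tightness. Hence
$h(0)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Condition (b) of Theorem~\ref{thm:tight} fails if $\es\in\{0,\infty\}$, so
let $0<\es<\infty$. If $\ei>0$, it holds by Lemma~\ref{lem:growth}. In the
other cases we check that $\Lambda>0$ and $h\equiv1$.

Let $d\le2$ and $\xi(z)>0$. By recurrence, there are finitely supported $g$
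with $g(z)=1$ and $-\langle g,Lg\rangle$ arbitrarily small. So $\Lambda>0$.
The function $h$ is bounded and $Lh\le0$, so it is constant. The equation at
$z$ then gives $h\equiv1$.

Let $\xi$ be stationary and ergodic, so that $\es=\esssup\xi(0)$ a.s., and
write $\E$ for the expectation over $\xi$. Indicators of large cubes, used as
test functions, show that $\Lambda\ge\E[\xi(0)]>0$ a.s. By minimality, $h$
commutes with shifts of the environment. Hence $\E[Lh(0)]=0$, and so
$\E[\xi(0)h(0)(1-h(0))]=0$. Thus, a.s., $h=1$ at all sites where $\xi>0$, and
such sites exist. Finally, $h(x)=1$ implies $Lh(x)=0$, so that $h=1$ at all
neighbors of $x$. Hence $h\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
For $t\le1$, \eqref{eq:tailup} follows from \eqref{eq:small}. Let $t\ge1$ and
$m=m(t)$. By \eqref{eq:upper}, $m+1\le vt$. Let $u$ satisfy
$(1+C_1)e^{-c_1u}\le1/2$, and put $\Delta=C_0(1+u)$. By
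Lemmas~\ref{lem:key} and~\ref{lem:growth} and \eqref{eq:Phi},
\[
  w^{m-\Delta}(t,0)\ge w^m(t+u,0)\ge1-C_1e^{-c_1u}.
\]
If we had $w^{m+1+\Delta}(t,0)\ge e^{-c_1u}$, the same three facts would give
\[
  w^{m+1}(t,0)\ge w^{m+1+\Delta}(t+u,0)\ge\tfrac12,
\]
contrary to the definition of $m$. Thus
$\tP_0(|M(t)-m|\ge\Delta+1)\le(1+C_1)e^{-c_1u}$, which proves
\eqref{eq:tailup}.

By \eqref{eq:tailup}, Claim~\ref{claim:speed} applies with $K$ and $u_0$
depending only on $d,f,\ei,\es$. Let $1\le k\le t/u_0$ be an integer. Then
$m(t-ku_0)\le m(t)-k$, so \eqref{eq:wait} gives the second bound in
\eqref{eq:taillow}. Also, $m(t-k)\ge m(t)-Kk$. Applying \eqref{eq:lower} to a
maximal particle at time $t-k$ gives
$\tP_0(M(t)\ge m(t)+k)\ge\frac12e^{-\kappa_{K+1}k}$, and hence the first
bound.
\end{proof}

\section{Expansion over paths}
\label{sec:paths}

In this section $\es<\infty$. We compare $w^{y+\Delta}(t+u,x)$ with
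$w^y(t,x)$ when $y-f(x)$ is close to $vt$. All estimates are made for one
lattice path at a time, which is why they need no information on the
environment.

For a nearest-neighbor path $\gamma=(x_0,\dots,x_n)$, write $|\gamma|=n$ and
\[
  G_\gamma(t)=\int_{\{s_i\ge0,\ s_0+\dots+s_n=t\}}
  \exp\Big(\sum_{i=0}^n\xi(x_i)s_i\Big)\,ds_1\cdots ds_n,
\]
with $G_{(x_0)}(t)=e^{\xi(x_0)t}$. Decomposing the walk into its path and its
holding times $s_i$, we get
\begin{equation}\label{eq:expansion}
  q^y(t,x)=e^{-t}\sum_\gamma(2d)^{-|\gamma|}G_\gamma(t),
\end{equation}
where the sum is over the paths from $x$ that end in $\{f\ge y\}$. The
substitution $s_i=t\sigma_i$ shows that $t^{-n}G_\gamma(t)$ is a mixture of
exponentials $e^{\lambda t}$ with $\lambda\in[0,\es]$. Therefore
\begin{equation}\label{eq:logder}
  \frac{|\gamma|}t\le\frac{d}{dt}\log G_\gamma(t)\le\frac{|\gamma|}t+\es,
  \qquad t>0.
\end{equation}

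\begin{lemma}\label{lem:space}
If $t>0$, $y-f(x)\ge vt$ and $\Delta\ge0$, then
$q^{y+\Delta}(t,x)\le5e^{-\Delta}q^y(t,x)$.
\end{lemma}

\begin{proof}
Let $|\gamma|\ge vt$, and let $\gamma^+$ be $\gamma$ extended by one step to
a site $z$. By \eqref{eq:logder}, $G_\gamma(t-s)\le e^{-vs}G_\gamma(t)$ for
$0\le s<t$. Hence
\[
  G_{\gamma^+}(t)=\int_0^tG_\gamma(t-s)e^{\xi(z)s}\,ds
  \le\frac{G_\gamma(t)}{v-\es}\le e^{-1}G_\gamma(t).
\]
By induction, the $(2d)^j$ extensions of $\gamma$ by $j$ steps have, in
total, at most $e^{-j}$ times the weight $(2d)^{-|\gamma|}G_\gamma(t)$ of
$\gamma$.

Let $\Gamma$ be the set of paths from $x$ that end at their first visit to
$\{f\ge y\}$. Each has length at least $vt$ and ends at a site with $f<y+1$.
So a path from $x$ to $\{f\ge y+\Delta\}$ extends a unique element of
$\Gamma$ by $j>\Delta-1$ steps. The paths in $\Gamma$ contribute at most
$q^y(t,x)$ to \eqref{eq:expansion}, and
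$\sum_{j>\Delta-1}e^{-j}\le5e^{-\Delta}$.
\end{proof}

Next we show that the first moment is accurate far from the target. As in
\cite[Section~6]{CDO25}, we restrict to trajectories that obey a linear
barrier. Here the barrier is imposed on the number of jumps rather than on
the position.

\begin{lemma}\label{lem:second}
If $t>0$ and $y-f(x)\ge vt$, then $q^y(t,x)\le(2+12\es)\,w^y(t,x)$.
\end{lemma}

\begin{proof}
Call a trajectory on $[0,t]$ \emph{fast} if, for every $r\in[0,t]$, it jumps
at least $v_1r-1$ times during $[t-r,t]$. Let $\mathcal G$ be the event that
$X$ is fast and $f(X_t)\ge y$. Let $N^*$ be the number of particles in
$\cN(t)$ whose ancestral trajectory has these two properties.

\emph{First moment.} Fix a path $\gamma=(x_0,\dots,x_n)$ appearing in
\eqref{eq:expansion}, so that $n\ge6v_1t$. Let $Q$ be the probability measure
on the holding times obtained by normalizing the integrand of $G_\gamma(t)$.
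The $k$-th jump from the end occurs at time $t-R_k$, where
$R_k=s_n+\dots+s_{n-k+1}$. The trajectory is fast if $R_k\le k/v_1$ for all
integers $1\le k\le v_1t$, as one sees by taking $k=\lfloor v_1r\rfloor$.

Let $k\le v_1t$ and $n-k<i\le n$. Given $s_{i+1},\dots,s_n$, the density of
$s_i$ is proportional to
\[
  s\mapsto e^{\xi(x_i)s}\,G_{(x_0,\dots,x_{i-1})}(t'-s),\qquad
  0<s<t'=t-s_{i+1}-\dots-s_n.
\]
Since $i-1\ge5v_1t$, \eqref{eq:logder} shows that its logarithmic derivative
is at most $\es-5v_1\le-4v_1$. So the conditional law of $s_i$ is
stochastically dominated by the exponential law with rate $4v_1$. It follows
that $E_Q[e^{2v_1R_k}]\le2^k$ and $Q(R_k>k/v_1)\le(2e^{-2})^k$. The sum of
these bounds over $k\ge1$ is less than $1/2$. Summing over $\gamma$, we get
$\tE_x[N^*]\ge q^y(t,x)/2$.

\emph{Second moment.} Let
$\psi_s=E_x[e^{\int_s^t\xi(X_r)dr}\one_{\mathcal G}\mid X_r,\,r\le s]$. On
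$\mathcal G$, the walk jumps at least $v_1(t-s)-1$ times during $[s,t]$. So
\eqref{eq:jumps} gives $\psi_s\le e^{1-(t-s)}$. Also,
$E_x[e^{\int_0^s\xi(X_r)dr}\psi_s]=\tE_x[N^*]$. Decomposing pairs of
particles according to the time at which they split (the many-to-two formula,
see \cite{HR17}), we obtain
\[
  \tE_x[N^*(N^*-1)]
  =2\int_0^tE_x\Big[e^{\int_0^s\xi(X_r)dr}\,\xi(X_s)\,\psi_s^2\Big]ds
  \le6\es\,\tE_x[N^*].
\]
By the Cauchy--Schwarz inequality,
$w^y(t,x)\ge\tP_x(N^*\ge1)\ge\tE_x[N^*]/(1+6\es)$.
\end{proof}

\begin{lemma}\label{lem:boundary}
There is $C_2=C_2(d,f,\es)$ such that, if $t\ge1$,
$vt\le y-f(x)\le vt+1$ and $u,\Delta\ge0$, then
\[
  w^{y+\Delta}(t+u,x)\le C_2e^{C_2u-\Delta/2}\,w^y(t,x).
\]
\end{lemma}

\begin{proof}
Put $\kappa=\kappa_{v+1}$ and $K=2(\rho+\kappa)$. By \eqref{eq:lower},
$w^y(t,x)\ge e^{-\kappa t}$. We bound the left-hand side by
$q^{y+\Delta}(t+u,x)$ and split the expansion \eqref{eq:expansion} according
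to the length of the path.

If $|\gamma|\le Kt$, then $G_\gamma(t+u)\le e^{(K+\es)u}G_\gamma(t)$ by
\eqref{eq:logder}. By Lemmas~\ref{lem:space} and~\ref{lem:second}, these
paths contribute at most
\[
  e^{(K+\es)u}q^{y+\Delta}(t,x)
  \le5(2+12\es)\,e^{(K+\es)u-\Delta}\,w^y(t,x).
\]
Every path in the expansion has length at least $\Delta$, so the remaining
ones satisfy $|\gamma|\ge(Kt+\Delta)/2$. By \eqref{eq:jumps}, they contribute
at most
\[
  e^{\rho(t+u)-(Kt+\Delta)/2}=e^{\rho u-\Delta/2}e^{-\kappa t}
  \le e^{\rho u-\Delta/2}\,w^y(t,x).\qedhere
\]
\end{proof}

\section{Proofs of Lemmas~\ref{lem:key}, \ref{lem:h} and~\ref{lem:growth}}
\label{sec:lemmas}

Lemma~\ref{lem:boundary} gives the desired comparison along the whole lateral
boundary of the space-time region $\{t\ge1,\ y-f(x)\le vt\}$. The maximum
principle then carries it to the interior, so no counting of zero-crossings
is needed.

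\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $W(t,x)=w^y(t,x)-w^{y+\Delta}(t+u,x)$. Choose $C_0$ so large that
$\Delta\ge C_0(1+u)$ implies
\begin{equation}\label{eq:C0}
  C_2e^{C_2u-\Delta/2}\le1\qquad\text{and}\qquad
  e^{\rho(1+u)+1-\Delta}\le e^{-1}\wedge e^{-\kappa_{v+1}}.
\end{equation}

We first show that
\begin{equation}\label{eq:time1}
  W(1,z)\ge0\qquad\text{whenever }y-f(z)\le v+1.
\end{equation}
If $s\le1$ and $f(z)<y+1$, then
$w^{y+\Delta}(s+u,z)\le e^{\rho(1+u)+1-\Delta}$ by \eqref{eq:upper}. Together
with \eqref{eq:lower} and \eqref{eq:C0}, this proves \eqref{eq:time1} when
$f(z)<y+1$. It also shows that $W(s,z)\ge0$ for $s\le1$ and
$y\le f(z)<y+1$, because then $w^y(s,z)\ge P_z(J_1=0)=e^{-1}$. Moreover,
$W(0,\cdot)\ge0$ on $\{f\ge y\}$. For $f(z)\ge y+1$, \eqref{eq:time1} now
follows from \eqref{eq:FK} with $\tau=1\wedge\inf\{r:f(X_r)<y+1\}$.

Now let $t\ge1$ and $y-f(x)\le vt$, and put
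\[
  \tau=(t-1)\wedge\inf\{r\ge0:y-f(X_r)\ge v(t-r)\}.
\]
Since $f(X)$ has jumps of size at most one, $y-f(X_\tau)\le v(t-\tau)+1$. If
$\tau=t-1$, then $W(t-\tau,X_\tau)\ge0$ by \eqref{eq:time1}. Otherwise
$y-f(X_\tau)\ge v(t-\tau)$, and $W(t-\tau,X_\tau)\ge0$ by
Lemma~\ref{lem:boundary} and \eqref{eq:C0}. So \eqref{eq:FK} gives
$W(t,x)\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
Let $B$ be the smallest centered cube on which the principal Dirichlet
eigenvalue $\lambda$ of $L+\xi$ is positive. It exists because $\Lambda>0$.
Let $\varphi$ be the principal eigenfunction, which is positive on $B$,
normalized by $\max\varphi=1$ and extended by zero. Put
$\delta_0=\lambda/(2\es)\le1/2$. For $0<\delta\le\delta_0$, the function
\begin{equation}\label{eq:sub}
  L(\delta\varphi)+\xi\,\delta\varphi\,(1-\delta\varphi)
\end{equation}
is at least $\delta\varphi(\lambda-\es\delta)>0$ on $B$, and is non-negative
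off $B$. The time derivative of $S_t(\delta\varphi)$ solves a linear equation
with initial value \eqref{eq:sub}, so it is non-negative by \eqref{eq:FK}.
Hence $S_t(\delta\varphi)$ increases to a positive stationary solution
$h_\delta$. We set $h=h_{\delta_0}$. This construction is measurable in
$\xi$.

Let $g:\Z^d\to(0,1]$ be any stationary solution, and let
$\delta=\min_Bg/\varphi$ be attained at $x$. Then $g\ge\delta\varphi$, with
equality at $x$. So \eqref{eq:sub}, evaluated at $x$, is at most
$Lg(x)+\xi(x)g(x)(1-g(x))=0$. This forces $\delta>\delta_0$. Hence
$g=S_tg\ge S_t(\delta_0\varphi)$ for all $t$, and $g\ge h$.

Finally, $S_1(\eps\one_{\{0\}})\ge\delta\varphi$ for some
$\delta\in(0,\delta_0]$. Therefore
$\liminf_u\Phi(u,\eps)\ge h_\delta(0)\ge h(0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
By thinning the branching events, we may assume $\xi\equiv\ei$. It suffices
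to consider large $u$. Fix $\delta\in(0,1/4)$ with
$(2de)^\delta\le e^{\ei/16}$. A walk started at $z$ with $|z|_1\le\delta u$
follows a given shortest path to $0$ during $[0,\delta u]$ with probability
at least $(2de)^{-\delta u}$. Since $P_0(X_r=0)$ decays polynomially in $r$,
we get $P_z(X_{u/2}=0)\ge e^{-\ei u/8}$ for large $u$.

The population size at time $u/2$ is geometric with mean $e^{\ei u/2}$. So it
exceeds $e^{\ei u/4}$ with probability at least $1-e^{-\ei u/4}$. Given the
genealogy, each particle lies outside $\{|z|_1\le\delta u\}$ with probability
at most $Ce^{-cu}$. By Markov's inequality, at least half of the particles
lie inside, except with probability $2Ce^{-cu}$. Considering their tagged
descendants, we obtain
\[
  1-\Phi(u,\eps)\le e^{-\ei u/4}+2Ce^{-cu}
  +\exp\big(-\tfrac12\eps e^{\ei u/8}\big).
\]
The lemma follows with $c_1=c\wedge(\ei/16)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}
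\label{sec:prooflimit}

Throughout this section, $d=1$, $f(x)=x$, $y\in\N$ and $0<\es<\infty$. We
first construct the limit as an entire solution of \eqref{eq:kpp}. We then
represent it by a multiplicative martingale, in the manner of
\cite{LS87,Nev88}, and use its steepness to identify the martingale limit.

\subsection{The steepest entire solution}

By Theorem~\ref{thm:tight} and Corollary~\ref{cor:tight},
$\Phi(u,\eps)\to1$ for all $\eps\in(0,1)$. The function
$\bar w^y(t,x)=\tP_x(H_y\le t)$ equals one for $x\ge y$, solves
\eqref{eq:kpp} for $x<y$, and has the same initial value as $w^y$. It
satisfies \eqref{eq:Phi} by the branching property, and
$\bar w^y(t,0)\le e^{\rho t-y}$ by \eqref{eq:jumps}. It follows that $t_y$
and $\bar t_y$ are finite, and that
\begin{equation}\label{eq:ty}
  t_y\wedge\bar t_y\ge(y-\log2)/\rho.
\end{equation}

An \emph{entire solution} is a solution $V:\R\times\Z\to[0,1]$ of
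\eqref{eq:kpp}. We call an entire solution $U$ \emph{steepest} if there is no
entire solution $V$ such that, for some $s\in\R$ and $x<z$,
\[
  U(s,x)>V(s,x)\qquad\text{and}\qquad U(s,z)<V(s,z).
\]
The next lemma is a lattice version of results in \cite{DGM14,Nad15}. The
sign-change property in its proof is of the type studied in
\cite[Theorem~3.1]{CD26}. We give a direct argument that also covers
$\bar w^y$.

\begin{lemma}\label{lem:U}
As $y\to\infty$, the functions $w^y(t_y+s,x)$ and $\bar w^y(\bar t_y+s,x)$
converge locally uniformly to the same steepest entire solution $U(s,x)$. It
is non-decreasing in $s$ and satisfies $0<U<1$, $U(-\infty,0)=0$ and
$U(\infty,0)=1$. At $x=0$, the convergence is uniform in $s$.
\end{lemma}

\begin{proof}
The time derivatives are uniformly bounded. By \eqref{eq:ty} and the
Arzel\`a--Ascoli theorem, both families have subsequential limits, and each
limit $U$ is an entire solution with $U(0,0)=1/2$.

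We show that $U$ is steepest. Let $V$ be an entire solution, and let $W(t,x)$
be either $w^y(t,x)-V(t-t_y,x)$ or $\bar w^y(t,x)-V(t-\bar t_y,x)$. It
suffices to exclude $W(t,x)>0>W(t,z)$ with $x<z$. Suppose that this occurs,
and let $X,X'$ be independent walks started at $x,z$. In the first case put
$\sigma=\sigma'=t$. In the second case, let $\sigma,\sigma'$ be their hitting
times of $[y,\infty)$, truncated at $t$. Apply \eqref{eq:FK} with
$\tau=\sigma\wedge\inf\{r:W(t-r,X_r)\le0\}$, and similarly to $-W$ and $X'$.
It shows that, with positive probability,
\[
  W(t-r,X_r)>0\ \text{ for all }r\le\sigma,\qquad
  W(t-r,X'_r)<0\ \text{ for all }r\le\sigma'.
\]
We have $W(0,\cdot)\le0$ on $(-\infty,y)$. We also have $W\ge0$ on
$[y,\infty)$ at time zero, and at all times in the second case. So on the
above event $\sigma'=t$ and $X_\sigma\ge y>X'_\sigma$, although the walks do
not meet during $[0,\sigma]$. This is impossible, because they make
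nearest-neighbor jumps and a.s.\ never jump simultaneously.

Let $U,U'$ be two subsequential limits. Both are steepest, so
$U(s,\cdot)-U'(s,\cdot)$ cannot take both signs. If it were not identically
zero for some $s<0$, then \eqref{eq:FK} would give $U(0,0)\ne U'(0,0)$. Hence
$U=U'$, and both families converge. Monotonicity is inherited from
$\bar w^y$. For $s<0$, $U(s,\cdot)$ is neither identically $0$ nor
identically $1$, so $0<U<1$.

Finally, \eqref{eq:Phi} gives $w^y(t_y+s,0)\ge\Phi(s,1/2)$ for $s\ge0$, and
$\Phi(-s,w^y(t_y+s,0))\le1/2$ for $-t_y\le s\le0$. Hence $w^y(t_y+s,0)$ is
close to $1$ for large positive $s$ and close to $0$ for large negative $s$,
uniformly in $y$. The same holds for $\bar w^y$. This proves the remaining
assertions.
\end{proof}

\begin{lemma}\label{lem:der}
There is $C<\infty$ such that $0\le\partial_sU\le CU(1-U)$.
\end{lemma}

\begin{proof}
Let $\Delta=\lceil3C_0\rceil$. For $t\ge1$ and $y-x\le vt$,
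\[
  w^{y+\Delta}(t+2,x)\le w^y(t,x)
  \le\frac{w^{y+\Delta}(t+1,x)}{P_0(X_1\ge\Delta)}.
\]
The first inequality is Lemma~\ref{lem:key}, and the second follows by
tagging a maximal particle at time $t$. Take $t=t_{y+\Delta}+s-1$, which is
admissible for large $y$ by \eqref{eq:ty} and $v>\rho$. In the limit we
obtain $U(s+1,x)\le CU(s,x)$. Since
$U(s+1,x)\ge P_0(X_1=1)\,U(s,x\pm1)$, it follows that
$U(s,x\pm1)\le CU(s,x)$, with a new constant $C$. Now \eqref{eq:kpp} gives
both $\partial_sU\le(C+\es)U$ and $\partial_sU\le(1+\es)(1-U)$.
\end{proof}

\subsection{Identification of the limit}

For each $s\in\R$, the process
\[
  Y_r(s)=\prod_{\nu\in\cN(r)}\big(1-U(s-r,X^\nu_r)\big),\qquad r\ge0,
\]
is a $[0,1]$-valued martingale under every $\tP_x$. By Lemma~\ref{lem:der},
\[
  0\le-\partial_sY_r(s)\le CY_r(s)\sum_{\nu\in\cN(r)}U(s-r,X_r^\nu)
  \le CY_r(s)\log\frac1{Y_r(s)}\le C.
\]
So, almost surely, $Y_r$ converges pointwise on $\R$ to a non-increasing
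Lipschitz function $Y$, and $\tE_x[Y(s)]=1-U(s,x)$. By Lemma~\ref{lem:U},
$\tP_0$-a.s., $Y(-\infty)=1$ and $Y(\infty)=0$. In particular, $Y$ takes
values in $(0,1)$ on a non-empty open interval.

For $p>0$, define $V_p(s,x)=1-\tE_x[Y(s)^p]$, so that $V_1=U$. The variable
$Y(s)$ is the product, over $\nu\in\cN(r)$, of the analogous limits for the
subtrees of these particles, evaluated at $s-r$. Hence
\begin{equation}\label{eq:Vp}
  \tE_x[Y(s)^p\mid\cF_r]
  =\prod_{\nu\in\cN(r)}\big(1-V_p(s-r,X_r^\nu)\big).
\end{equation}
Taking expectations shows that every $V_p$ is an entire solution. The first
two derivatives of $V_p$ in $p$ are uniformly bounded for $p\ge1/2$. With the
convention $0\log0=0$, put
\[
  D(s,x)=\partial_pV_p(s,x)\big|_{p=1}=-\tE_x[Y(s)\log Y(s)]\ge0.
\]
This function is continuous in $s$, and $D(s_0,0)>0$ for some $s_0$.

We now have two ways of deforming $U$ within the entire solutions: shifting
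time and changing $p$. Steepness forces them to agree to first order.

\begin{lemma}\label{lem:theta}
There is $\theta\in(0,\infty)$ such that $\partial_sU=\theta D$ on
$\R\times\Z$.
\end{lemma}

\begin{proof}
Fix $s$, and suppose that the functions $\partial_sU(s,\cdot)$ and
$D(s,\cdot)$ are linearly independent. Then there are sites $x<z$ and
$a_1,a_2\in\R$ such that $a_1\partial_sU(s,\cdot)+a_2D(s,\cdot)$ equals $-1$
at $x$ and $+1$ at $z$. For small $\eps>0$, the entire solution
$V=V_{1+\eps a_2}(\,\cdot+\eps a_1,\cdot\,)$ then satisfies
\[
  V(s,x)=U(s,x)-\eps+o(\eps),\qquad V(s,z)=U(s,z)+\eps+o(\eps).
\]
This contradicts the steepness of $U$. So the two functions are linearly
dependent for every $s$.

Differentiating the integrated form of \eqref{eq:kpp} shows that both
$\partial_sU$ and $D$ are bounded solutions of
$\partial_sW=LW+\xi(1-2U)W$. Such solutions are determined by their values at
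any earlier time. Thus, for $s<s_0$, we have $D(s,\cdot)\not\equiv0$, so that
$\partial_sU(s,\cdot)=\theta(s)D(s,\cdot)$ for some $\theta(s)\in\R$. This
identity persists at all later times with the same constant. Evaluating it at
$(s_0,0)$ shows that $\theta(s)$ does not depend on $s$. The constant is
positive because $U$ is non-decreasing and not constant in $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Differentiate \eqref{eq:Vp} at $p=1$, and compare the result with the
derivative of $Y_r(s)$ in $s$. By Lemma~\ref{lem:theta},
\[
  \partial_sY_r(s)=\theta\,\tE_0[Y(s)\log Y(s)\mid\cF_r].
\]
We integrate over $[s_1,s_2]$ and let $r\to\infty$. By martingale convergence
and the continuity of $Y$, almost surely,
\[
  Y(s_2)-Y(s_1)=\theta\int_{s_1}^{s_2}Y(s)\log Y(s)\,ds
  \qquad\text{for all }s_1<s_2.
\]
On the interval where $0<Y<1$, this gives $Y(s)=\exp(-Ze^{\theta s})$ for
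some random $Z\in(0,\infty)$. This function does not reach $0$ or $1$ at any
finite $s$, so the interval is all of $\R$. Hence $U(s,0)=F(s)$, and
\eqref{eq:unif} follows from Lemma~\ref{lem:U}.

Finally, fix $r$. Almost surely, $\cN(r)$ is finite and $H_y>r$ for all large
$y$. For such $y$, the branching property gives
\[
  \tP_0(H_y>\bar t_y+s\mid\cF_r)
  =\prod_{\nu\in\cN(r)}\big(1-\bar w^y(\bar t_y+s-r,X_r^\nu)\big),
\]
and the analogous formula with $w^y$ holds for
$\tP_0(M(t_y+s)<y\mid\cF_r)$. By Lemma~\ref{lem:U}, both products converge to
$Y_r(s)$ as $y\to\infty$. Letting $r\to\infty$ proves \eqref{eq:LS}.
\end{proof}

\begin{thebibliography}{CDO25}

\bibitem[A\"{\i}d13]{Aid13}
E.~A\"{\i}d\'ekon, \emph{Convergence in law of the minimum of a branching
random walk}, Ann. Probab. \textbf{41} (2013), 1362--1426.

\bibitem[Bra83]{Bra83}
M.~Bramson, \emph{Convergence of solutions of the Kolmogorov equation to
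travelling waves}, Mem. Amer. Math. Soc. \textbf{44} (1983), no.~285.

\bibitem[\v{C}D20]{CD20}
J.~\v{C}ern\'y and A.~Drewitz, \emph{Quenched invariance principles for the
maximal particle in branching random walk in random environment and the
parabolic Anderson model}, Ann. Probab. \textbf{48} (2020), 94--146.

\bibitem[\v{C}D26]{CD26}
J.~\v{C}ern\'y and F.~Dalessi, \emph{Tightness of the maximum of branching
random walk in random environment and zero-crossings of solutions to discrete
parabolic differential equations}, arXiv:2601.09214.

\bibitem[\v{C}DO25]{CDO25}
J.~\v{C}ern\'y, A.~Drewitz and P.~Oswald, \emph{On the tightness of the
maximum of branching Brownian motion in random environment}, Ann. Probab.
\textbf{53} (2025); arXiv:2212.12390.

\bibitem[CP07]{CP07}
F.~Comets and S.~Popov, \emph{On multidimensional branching random walks in
random environment}, Ann. Probab. \textbf{35} (2007), 68--114.

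\bibitem[Dav87]{Dav87}
E.~B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat
kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem[DGM14]{DGM14}
A.~Ducrot, T.~Giletti and H.~Matano, \emph{Existence and convergence to a
propagating terrace in one-dimensional reaction-diffusion equations}, Trans.
Amer. Math. Soc. \textbf{366} (2014), 5541--5566.

\bibitem[DH91]{DH91}
F.~M. Dekking and B.~Host, \emph{Limit distributions for minimal displacement
of branching random walks}, Probab. Theory Related Fields \textbf{90} (1991),
403--426.

\bibitem[HR17]{HR17}
S.~C. Harris and M.~I. Roberts, \emph{The many-to-few lemma and multiple
spines}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017),
226--242.

\bibitem[KPP37]{KPP37}
A.~Kolmogorov, I.~Petrovskii and N.~Piskunov, \emph{\'Etude de l'\'equation
de la diffusion avec croissance de la quantit\'e de mati\`ere et son
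application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou S\'er.
Int. A \textbf{1} (1937), 1--25.

\bibitem[Kri21]{Kri21}
X.~Kriechbaum, \emph{Subsequential tightness for branching random walk in
random environment}, Electron. Commun. Probab. \textbf{26} (2021);
arXiv:2010.03340.

\bibitem[Kri24]{Kri24}
X.~Kriechbaum, \emph{Tightness for branching random walk in a
space-inhomogeneous random environment}, arXiv:2408.01555.

\bibitem[LS87]{LS87}
S.~Lalley and T.~Sellke, \emph{A conditional limit theorem for the frontier
of a branching Brownian motion}, Ann. Probab. \textbf{15} (1987), 1052--1061.

\bibitem[LS88]{LS88}
S.~Lalley and T.~Sellke, \emph{Traveling waves in inhomogeneous branching
Brownian motions.~I}, Ann. Probab. \textbf{16} (1988), 1051--1062.

\bibitem[LS89]{LS89}
S.~Lalley and T.~Sellke, \emph{Travelling waves in inhomogeneous branching
Brownian motions.~II}, Ann. Probab. \textbf{17} (1989), 116--127.

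\bibitem[LTZ22]{LTZ22}
E.~Lubetzky, C.~Thornett and O.~Zeitouni, \emph{Maximum of branching Brownian
motion in a periodic environment}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{58} (2022).

\bibitem[Nad15]{Nad15}
G.~Nadin, \emph{Critical travelling waves for general heterogeneous
one-dimensional reaction-diffusion equations}, Ann. Inst. H. Poincar\'e C
Anal. Non Lin\'eaire \textbf{32} (2015), 841--873.

\bibitem[Nev88]{Nev88}
J.~Neveu, \emph{Multiplicative martingales for spatial branching processes},
Seminar on Stochastic Processes, 1987, Birkh\"auser, Boston, 1988, 223--242.

\end{thebibliography}

\end{document}
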